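\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ts}{\theta^\star}
\newcommand{\tn}{\widehat{\theta}_n}

\title{\sc A short proof of the asymptotic normality of the Takacs-Fiksel estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the consistency and asymptotic normality of the Takacs-Fiksel estimator for stationary marked Gibbs point processes, a result due to Coeurjolly, Dereudre, Drouilhet and Lavancier. Instead of dividing the observation window into cells, we slide one cube over it. The Georgii-Nguyen-Zessin formula then expresses the derivative of the characteristic function exactly in terms of a spatial average, to which the ergodic theorem applies. No other limit theorem is invoked, and the third moments and second derivatives of the original proof are not needed. We also show that a rank condition, omitted from the original statement, cannot be dispensed with, and we give a form of the result that holds without it.
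\end{abstract}

\section{Introduction}

Gibbs point processes are standard models for patterns of interacting points. Their likelihood contains an intractable constant, which makes methods based on the local energy alone attractive. The method of Takacs \cite{Tak} and Fiksel \cite{Fik} is one of these. It selects the parameter for which the two sides of the Georgii-Nguyen-Zessin (GNZ) formula, evaluated on the data with finitely many test functions, are as close as possible. Maximum pseudo-likelihood corresponds to one choice of test functions.

Early asymptotic results were obtained by Heinrich \cite{Hei} under Dobrushin's uniqueness condition and by Billiot \cite{Bil} for pairwise interactions. The general result is due to Coeurjolly, Dereudre, Drouilhet and Lavancier \cite[Theorems~3 and~4]{CDDL}: the estimator is strongly consistent and, under a finite range assumption, asymptotically normal for every ergodic Gibbs measure, whether or not a phase transition occurs.

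Their proof has several layers. The central limit theorem for the estimating function is taken from Coeurjolly and Lavancier \cite{CL13}. There the window is divided into cells, and the contributions of the cells form a conditionally centered random field, an idea of Guyon and K\"unsch \cite{GK} and Jensen and K\"unsch \cite{JK} (see also \cite{CJ}). Since the window may grow continuously, the theorem of \cite{JK} has to be extended to triangular arrays. This is done under a third moment condition, and the convergence of the covariances of the array must then be checked. Finally, two theorems on minimum contrast estimators \cite{Guy} are applied, after a study of the modulus of continuity and of the Hessian of the contrast. A triangular array theorem also underlies the later extension to infinite range pair potentials \cite{CL17}. On a fixed lattice, Dedecker \cite{Ded} obtained a central limit theorem with second moments only, by Lindeberg's method.

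The proof given here uses no cells. The estimating function is a random signed measure $\nu$, and for the cubes $Q_u$ of side $D$ centered at $u\in\R^d$ one has exactly
\[
\nu(\Lambda)=D^{-d}\int_{\R^d}\nu(\Lambda\cap Q_u)\,du .
\]
Applying conditional centering under this integral produces a spatial average of one fixed integrable variable, up to a boundary layer. The mean of that variable is the asymptotic variance. Thus there is no triangular array, no covariance limit to compute, no tightness argument, and no need for ergodicity under a lattice of translations. The rest of the proof is a single uniform law of large numbers, applied to the estimating function and to its first derivative.

Most ingredients are classical. Removing a neighborhood of each term from the exponent of the characteristic function goes back to Stein \cite{Ste}, Tikhomirov \cite{Tik} and Bolthausen \cite{Bol}, and its combination with conditional centering to \cite{GK,JK}. Integrating the resulting differential equation is Tikhomirov's device. Averaging over translates of a fixed set is familiar from the proof of the ergodic theorem for random measures \cite{Kal}. The uniform law is proved by the usual finite-net argument (cf.\ \cite{Jen}), and the linearization is the one used for the generalized method of moments \cite{Han}. Our contribution is to run the conditional centering argument with a sliding cube, which we have not seen done elsewhere, and to obtain from it a complete proof under fewer assumptions.

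One correction is necessary. Theorem~4 of \cite{CDDL} is stated without requiring the sensitivity matrix to have full rank, and in that generality it is false (Proposition~\ref{prop-rank}). We prove a version that needs no rank condition, and deduce the statement of \cite{CDDL} whenever the rank is full.

Section~\ref{sec-back} fixes the notation and lists the three classical facts that we use. Section~\ref{sec-TF} defines the estimator. The results are stated and their assumptions discussed in Section~\ref{sec-res}. The two theorems are proved in Section~\ref{sec-proofs}.

\section{Background and notation}\label{sec-back}

\subsection{General notation}

Marks belong to a probability space $\M$, and $\mu$ is the product of Lebesgue measure on $\R^d$ and the mark distribution. A marked point is written $x^m$, and $M$ is a random mark independent of everything else. Let $\Omega$ be the space of locally finite configurations in $\R^d\times\M$. For $\varphi\in\Omega$, we write $\varphi_\Lambda$ for its restriction to $\Lambda\times\M$ and $\tau_u\varphi$ for its translate by $-u$. A function $g(x^m,\varphi)$ is called \emph{invariant} if $g(x^m,\varphi)=g(0^m,\tau_x\varphi)$. All sets and functions are measurable, $|\Lambda|$ is the volume of $\Lambda$, and $\mathcal B(x,r)$ is a Euclidean ball. Throughout, $(\Lambda_n)$ is an increasing sequence of cubes whose sides tend to infinity.

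\subsection{Marked Gibbs point processes}

The model is that of \cite[Section~2]{CDDL}. For each parameter $\theta$ we are given a compatible, hereditary and translation invariant family of energies $V_\Lambda(\cdot\,;\theta)$. Under a Gibbs measure, the conditional law of the configuration in a bounded set $\Lambda$, given the outside, has density proportional to $e^{-V_\Lambda}$ with respect to the Poisson process of intensity $\mu$. The local energy
\[
V(x^m|\varphi;\theta)=V_\Lambda(\varphi\cup x^m;\theta)-V_\Lambda(\varphi;\theta),\qquad x\in\Lambda,
\]
is an invariant function that does not depend on $\Lambda$.

\begin{itemize}
\item[\textbf{[Mod]}] The parameter set $\Theta\subset\R^p$ is compact and $\ts$ lies in its interior. The law $P$ of the observed process $\Phi$ is a stationary Gibbs measure with parameter $\ts$.
\end{itemize}

Expectation under $P$ is denoted by $\E$. We use the following facts.

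\medskip\noindent\emph{GNZ formula} \cite{Geo76,NZa}. For $g\ge0$, and hence for complex $g$ when the two sides are finite for $|g|$,
\begin{equation}\label{GNZ}
\E\sum_{x^m\in\Phi}g(x^m,\Phi\setminus x^m)=\E\int g(x^m,\Phi)\,e^{-V(x^m|\Phi;\ts)}\,\mu(dx^m).
\end{equation}

\noindent\emph{Ergodic theorem} (\cite{NZb}, \cite[Corollary~10.19]{Kal}). Let $P$ be ergodic and let $\xi(\Phi,\cdot)$ be a nonnegative random measure on $\R^d$ such that $\xi(\tau_u\Phi,A)=\xi(\Phi,A+u)$ and $\rho:=\E\,\xi(\Phi,[0,1]^d)<\infty$. Then $\xi(\Phi,\Lambda_n)/|\Lambda_n|\to\rho$ almost surely and in $L^1$.

\medskip\noindent\emph{Ergodic decomposition} (\cite{Pre}, \cite[Chapter~14]{Geo88}). A stationary Gibbs measure is a mixture of ergodic Gibbs measures with the same parameter. As in \cite{CDDL}, this fact, for which $\M$ is understood to be standard Borel, serves only to extend consistency to non-ergodic $P$.

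\section{The Takacs-Fiksel estimation procedure}\label{sec-TF}

Let $h=(h_1,\dots,h_K)^T$ be a vector of test functions $h_k(x^m,\varphi;\theta)$, and put
\[
f(x^m,\varphi;\theta)=h(x^m,\varphi;\theta)\,e^{-V(x^m|\varphi;\theta)}.
\]
For bounded $\Lambda$, define the vector
\begin{equation}\label{defC}
C_\Lambda(\varphi;\theta)=\int_{\Lambda\times\M}f(x^m,\varphi;\theta)\,\mu(dx^m)-\sum_{x^m\in\varphi_\Lambda}h(x^m,\varphi\setminus x^m;\theta).
\end{equation}
The Takacs-Fiksel estimator $\tn$ is any measurable choice of a minimizer over $\Theta$ of $\|C_{\Lambda_n}(\Phi;\theta)\|^2$.

\section{Asymptotic results for the Takacs-Fiksel estimator}\label{sec-res}

We keep the labels of \cite{CDDL} for the assumptions. A dot denotes the Jacobian with respect to $\theta$, so that $\dot h$ and $\dot f$ are $(K,p)$ matrices.

\subsection{Consistency}

Assumption \textbf{[C]} is that the following hold for every stationary Gibbs measure with parameter $\ts$.
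\begin{itemize}
\item[\textbf{[C1]}] For each $\theta$, the function $h(\cdot,\cdot\,;\theta)$ is invariant.
\item[\textbf{[C3]}] The function
\[
G(\theta):=\E\Big[h(0^M,\Phi;\theta)\big(e^{-V(0^M|\Phi;\theta)}-e^{-V(0^M|\Phi;\ts)}\big)\Big]
\]
vanishes on $\Theta$ only at $\ts$.
\item[\textbf{[C4]}] The functions $h$ and $f$ are continuously differentiable in $\theta$, and
\begin{align*}
\E\max_{\theta\in\Theta}\|g(0^M,\Phi;\theta)\|&<\infty&&\text{for } g=f,\ \dot f,\\
\E\Big[\max_{\theta\in\Theta}\|g(0^M,\Phi;\theta)\|\,e^{-V(0^M|\Phi;\ts)}\Big]&<\infty&&\text{for } g=h,\ \dot h.
\end{align*}
\end{itemize}
The integrability part of \textbf{[C1]} in \cite{CDDL} and their continuity assumption \textbf{[C2]} follow from \textbf{[C4]}, so we omit them.

\begin{theorem}\label{thm-cons}
Under \textbf{[Mod]} and \textbf{[C]}, $\tn\to\ts$ almost surely.
\end{theorem}

\subsection{Asymptotic normality}

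Of the four further assumptions made in \cite{CDDL}, we need two.
\begin{itemize}
\item[\textbf{[N2]}] $\E\|C_{\Gamma_n}(\Phi;\ts)\|^2\to0$ for every sequence of bounded sets $\Gamma_n$ shrinking to $0$.
\item[\textbf{[N3]}] There is $D>0$ such that, for every bounded $\Lambda$, $C_\Lambda(\varphi;\ts)$ is a function of $\varphi_{\Lambda\oplus\mathcal B(0,D)}$.
\end{itemize}
The other two are \textbf{[N1]}, that $\E\|C_\Lambda(\Phi;\ts)\|^3<\infty$ for bounded $\Lambda$, and \textbf{[N4]}, that $h$ and $f$ have continuous and suitably integrable second derivatives. Note that if \textbf{[N3]} holds with $D=0$, it holds with every $D>0$.

Let $\cE$ be the $(p,K)$ matrix with entries
\[
\cE_{ik}=\E\Big[h_k(0^M,\Phi;\ts)\,\frac{\partial V}{\partial\theta_i}(0^M|\Phi;\ts)\,e^{-V(0^M|\Phi;\ts)}\Big].
\]
By the product rule, this is
\begin{equation}\label{defE}
\cE^T=\E\Big[\dot h(0^M,\Phi;\ts)\,e^{-V(0^M|\Phi;\ts)}-\dot f(0^M,\Phi;\ts)\Big],
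\end{equation}
which is well defined under \textbf{[C4]} alone. With $\Delta_\ell=\ell D+[-D/2,D/2)^d$, let
\begin{equation}\label{defS}
\Sigma=D^{-d}\sum_{\ell\in\{-1,0,1\}^d}\E\big[C_{\Delta_0}(\Phi;\ts)\,C_{\Delta_\ell}(\Phi;\ts)^T\big].
\end{equation}
This matrix is symmetric, by stationarity and the change $\ell\mapsto-\ell$.

\begin{theorem}\label{thm-norm}
Assume \textbf{[Mod]}, \textbf{[C]}, \textbf{[N2]} and \textbf{[N3]}, and let $P$ be ergodic.
\begin{itemize}
\item[(i)] There are random matrices $H_n$, converging almost surely to $\cE\cE^T$, such that
\[
|\Lambda_n|^{1/2}H_n(\tn-\ts)\xrightarrow{d}\mathcal N(0,\cE\Sigma\cE^T).
\]
\item[(ii)] If $\cE$ has rank $p$, then
\begin{equation}\label{conv}
|\Lambda_n|^{1/2}\,\cE\cE^T(\tn-\ts)\xrightarrow{d}\mathcal N(0,\cE\Sigma\cE^T).
\end{equation}
\end{itemize}
\end{theorem}

No nondegeneracy of $\Sigma$ is required.

\subsection{Discussion}

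The convergence \eqref{conv} is the conclusion of \cite[Theorem~4]{CDDL}. The rank condition is not written there, but it cannot be removed.

\begin{proposition}\label{prop-rank}
There is an ergodic model that satisfies all the assumptions of \cite[Theorem~4]{CDDL}, including \textbf{[N1]} and \textbf{[N4]}, and for which the left side of \eqref{conv} is not tight.
\end{proposition}

\begin{proof}
Take $\M=\{1,2\}$ with the uniform law, $\Theta=[-\frac12,\frac12]^2$ and $\ts=0$. Let
\[
e^{-V(x^m|\varphi;\theta)}=2z_m(\theta),\qquad z_1(\theta)=1+\theta_1-\theta_2^2,\qquad z_2(\theta)=1+\theta_2^3,
\]
and $h_k(x^m,\varphi;\theta)=\mathbf 1\{m=k\}$. The two types of points form independent Poisson processes of intensities $z_1$ and $z_2$. The $k$th coordinate of $C_\Lambda$ is $|\Lambda|z_k(\theta)-N^k_\Lambda$, where $N^k_\Lambda$ counts the points of type $k$ in $\Lambda$. The map $(z_1,z_2)$ is injective, which gives \textbf{[C3]}, and the other assumptions are immediate. Here $\cE\cE^T=\mathrm{diag}(1,0)$.

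Put $\varepsilon_k=N^k_{\Lambda_n}/|\Lambda_n|-1$. For large $n$ the contrast has a unique zero in $\Theta$, namely $\tn=(\varepsilon_1+|\varepsilon_2|^{2/3},\,\varepsilon_2^{1/3})$. The variables $Z_k=|\Lambda_n|^{1/2}\varepsilon_k$ are asymptotically standard normal. The first coordinate of the left side of \eqref{conv} equals $Z_1+|\Lambda_n|^{1/6}|Z_2|^{2/3}$, which tends to infinity in probability.
\end{proof}

\begin{remark}
For exponential family models, the rank condition follows from each of the identifiability criteria \textbf{[Det]} and \textbf{[Det$'$]} of \cite[Section~5]{CDDL}. Indeed, the determinant formula proved there, taken at $\theta=\ts$, shows that the columns of $\cE$ span $\R^p$.
\end{remark}

\begin{remark}
Assumption \textbf{[N2]} may be replaced by the square integrability of $C_\Lambda(\Phi;\ts)$ for all bounded $\Lambda$, and in particular by \textbf{[N1]}. It is used only to bound $\|\nu(A)\|_{L^2}$ over the Borel subsets $A$ of a cube, where $\nu(A)=a^TC_A(\Phi;\ts)$, and Saks' category argument gives the same bound. These subsets, modulo null sets, form a complete metric space for the distance $|A\triangle A'|$. The map $\nu$ is continuous from this space into $L^1$, so the sets $\{A:\|\nu(A)\|_{L^2}\le j\}$ are closed by Fatou's lemma. By Baire's theorem one of them contains a ball, with center $A_0$ and radius $\delta$ say. Then $\nu(A)=\nu(A_0\cup A)-\nu(A_0\setminus A)$ has norm at most $2j$ whenever $|A|<\delta$, and it remains to cut the cube into pieces of volume less than $\delta$.
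\end{remark}

\section{Proofs of asymptotic results}\label{sec-proofs}

\subsection{Proof of Theorem~\ref{thm-cons}}

By the ergodic decomposition, and since \textbf{[C]} holds for every component, we may suppose that $P$ is ergodic.

\medskip\noindent\emph{Step 1. A uniform law of large numbers.} For an invariant function $g$, set
\begin{align*}
I_n(g)&=\frac1{|\Lambda_n|}\int_{\Lambda_n\times\M}g(x^m,\Phi)\,\mu(dx^m),& I(g)&=\E\,g(0^M,\Phi),\\
J_n(g)&=\frac1{|\Lambda_n|}\sum_{x^m\in\Phi_{\Lambda_n}}g(x^m,\Phi\setminus x^m),& J(g)&=\E\big[g(0^M,\Phi)e^{-V(0^M|\Phi;\ts)}\big].
\end{align*}
Let $L$ stand for $I$ or $J$. Then $\E L_n(g)=L(g)$ for $g\ge0$, by stationarity and \eqref{GNZ}. The ergodic theorem, applied to $g^+$ and $g^-$, gives $L_n(g)\to L(g)$ almost surely whenever $L(|g|)<\infty$.

\begin{lemma}\label{lem-unif}
Let $g_\theta$ be invariant functions that depend continuously on $\theta$ in a compact set, with $L(\max_\theta|g_\theta|)<\infty$. Then $L(g_\theta)$ is continuous in $\theta$, and $\sup_\theta|L_n(g_\theta)-L(g_\theta)|\to0$ almost surely.
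\end{lemma}

\begin{proof}
Let $w_\delta=\sup\{|g_\theta-g_{\theta'}|:\|\theta-\theta'\|<\delta\}$. By dominated convergence $L(w_\delta)\to0$ as $\delta\to0$, which proves continuity. If $F$ is a finite $\delta$-net, then
\[
\sup_\theta|L_n(g_\theta)-L(g_\theta)|\le\max_{\theta\in F}|L_n(g_\theta)-L(g_\theta)|+L_n(w_\delta)+L(w_\delta).
\]
The right side tends almost surely to $2L(w_\delta)$. Let $\delta\to0$ along a sequence.
\end{proof}

\noindent\emph{Conclusion step.} Write $f_\theta=f(\cdot,\cdot\,;\theta)$, and similarly for $h$. Then
\[
G_n(\theta):=|\Lambda_n|^{-1}C_{\Lambda_n}(\Phi;\theta)=I_n(f_\theta)-J_n(h_\theta),\qquad G(\theta)=I(f_\theta)-J(h_\theta).
\]
By \textbf{[C4]} and Lemma~\ref{lem-unif}, $G$ is continuous and $\eta_n:=\sup_\Theta\|G_n-G\|\to0$ almost surely. Since $\tn$ minimizes $\|G_n\|$ and $G(\ts)=0$,
\[
\|G(\tn)\|\le\|G_n(\tn)\|+\eta_n\le\|G_n(\ts)\|+\eta_n\le2\eta_n .
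\]
Every limit point of $(\tn)$ in the compact set $\Theta$ is therefore a zero of $G$, and equals $\ts$ by \textbf{[C3]}. \qed

\subsection{Proof of Theorem~\ref{thm-norm}}

Steps 1 to 3 prove that
\begin{equation}\label{clt}
|\Lambda_n|^{-1/2}C_{\Lambda_n}(\Phi;\ts)\xrightarrow{d}\mathcal N(0,\Sigma).
\end{equation}
Fix $a\in\R^K$ and let $\nu(A)=a^TC_A(\Phi;\ts)$. This is a stationary random signed measure on bounded sets, and its total variation has finite mean by \textbf{[C4]} and \eqref{GNZ}. Put
\[
Q_u=u+[-\tfrac D2,\tfrac D2)^d,\qquad R_u=u+[-\tfrac{3D}2,\tfrac{3D}2)^d,\qquad X=\nu(Q_0),\qquad Y=\nu(R_0).
\]
By \eqref{defS}, the target variance is $\sigma^2:=a^T\Sigma a=D^{-d}\,\E(XY)$.

\medskip\noindent\emph{Step 1. Two properties of $\nu$.} If $A$ is bounded and $F$ is a bounded function of $\Phi_{A^c}$, then
\begin{equation}\label{center}
\E[\nu(A)F]=0.
\end{equation}
This is \eqref{GNZ} for $g(x^m,\varphi)=\mathbf 1_A(x)\,a^Th(x^m,\varphi;\ts)F(\varphi_{A^c})$, because deleting a point of $A$ does not change $F$. Next, there is $\kappa<\infty$ such that
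\begin{equation}\label{bound}
\E\,\nu(A)^2\le\kappa\qquad\text{for all } u\in\R^d \text{ and all } A\subset R_u .
\end{equation}
Indeed, there is $\delta>0$ such that $\E\,\nu(A)^2\le1$ for all $A\subset\mathcal B(0,\delta)$, since otherwise some sequence $\Gamma_n\subset\mathcal B(0,1/n)$ would contradict \textbf{[N2]}. By stationarity the same holds in every ball of radius $\delta$. If $N$ such balls cover $R_0$, then \eqref{bound} holds with $\kappa=N^2$.

\medskip\noindent\emph{Step 2. An exact identity.} Let $X_{n,u}=\nu(\Lambda_n\cap Q_u)$ and $Y_{n,u}=\nu(\Lambda_n\cap R_u)$. For each $x$, the set $\{u:x\in Q_u\}$ has volume $D^d$, so Fubini's theorem gives
\begin{equation}\label{slide}
\nu(\Lambda_n)=D^{-d}\int_{\R^d}X_{n,u}\,du .
\end{equation}
By \textbf{[N3]}, the variable $\nu(\Lambda_n)-Y_{n,u}=\nu(\Lambda_n\setminus R_u)$ is a function of $\Phi_{Q_u^c}$. Hence, by \eqref{center}, for every real $s$,
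\begin{equation}\label{zero}
\E\big[X_{n,u}\,e^{-isY_{n,u}}\,e^{is\nu(\Lambda_n)}\big]=0 .
\end{equation}
Let $q_s(y)=\int_0^ye^{-isr}dr$. Then $1-e^{-isy}=is\,q_s(y)$, $|q_s(y)|\le|y|$, and $q_s(y)\to y$ as $s\to0$. Multiply \eqref{slide} by $e^{is\nu(\Lambda_n)}$, take expectations, and subtract \eqref{zero} under the integral. This gives
\begin{equation}\label{key}
\E\big[\nu(\Lambda_n)\,e^{is\nu(\Lambda_n)}\big]=is\,|\Lambda_n|\;\E\big[T_n(s)\,e^{is\nu(\Lambda_n)}\big],
\end{equation}
where
\[
T_n(s)=\frac1{D^d|\Lambda_n|}\int_{\R^d}X_{n,u}\,q_s(Y_{n,u})\,du .
\]

\noindent\emph{Step 3. Passage to the limit.} Let $\partial_n$ be the set of points within distance $2D\sqrt d$ of the boundary of $\Lambda_n$, so that $|\partial_n|/|\Lambda_n|\to0$. For $u\notin\partial_n$, the cube $R_u$ lies inside $\Lambda_n$ or is disjoint from it, and therefore
\[
X_{n,u}\,q_s(Y_{n,u})=\mathbf 1_{\Lambda_n}(u)\,\big(Xq_s(Y)\big)\circ\tau_u .
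\]
For $u\in\partial_n$, both sides have $L^1$ norm at most $\kappa$, by \eqref{bound} and the Cauchy-Schwarz inequality. Consequently
\begin{multline*}
D^d\,\E|T_n(s)-\sigma^2|\le\frac{2\kappa|\partial_n|}{|\Lambda_n|}+\E\big|X\big(q_s(Y)-Y\big)\big|\\
+\E\bigg|\frac1{|\Lambda_n|}\int_{\Lambda_n}(XY)\circ\tau_u\,du-\E(XY)\bigg| .
\end{multline*}
The first and third terms do not involve $s$ and tend to $0$ as $n\to\infty$, the third by the ergodic theorem for the measures $(XY)^\pm\circ\tau_u\,du$. The second does not involve $n$ and tends to $0$ as $s\to0$, by dominated convergence with the bound $2|XY|$.

Let $\psi_n$ be the characteristic function of $|\Lambda_n|^{-1/2}\nu(\Lambda_n)$. With $s=t|\Lambda_n|^{-1/2}$, identity \eqref{key} reads $\psi_n'(t)=-t\,\E[T_n(s)e^{is\nu(\Lambda_n)}]$. Thus
\[
|\psi_n'(t)+\sigma^2t\,\psi_n(t)|\le|t|\;\E\big|T_n(t|\Lambda_n|^{-1/2})-\sigma^2\big|\longrightarrow0
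\]
uniformly for $t\in[0,1]$, and
\[
e^{\sigma^2/2}\psi_n(1)-1=\int_0^1e^{\sigma^2t^2/2}\big(\psi_n'(t)+\sigma^2t\,\psi_n(t)\big)\,dt\longrightarrow0 .
\]
So $\psi_n(1)\to e^{-a^T\Sigma a/2}$ for every $a\in\R^K$. Since $|\psi_n|\le1$, the matrix $\Sigma$ is positive semidefinite, and \eqref{clt} follows from L\'evy's continuity theorem.

\medskip\noindent\emph{Conclusion step.} Take a closed ball centered at $\ts$ and contained in the interior of $\Theta$. By \textbf{[C4]}, we may almost surely differentiate under the integral sign on this ball, so that $\dot G_n(\theta)=I_n(\dot f_\theta)-J_n(\dot h_\theta)$. By Lemma~\ref{lem-unif}, $\dot G_n$ converges almost surely, uniformly on the ball, to a continuous limit. By \eqref{defE}, the value of this limit at $\ts$ is $-\cE^T$.

By Theorem~\ref{thm-cons}, almost surely $\tn$ lies in the interior of the ball for all large $n$, and the matrices
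\[
A_n=\dot G_n(\tn),\qquad B_n=\int_0^1\dot G_n\big(\ts+r(\tn-\ts)\big)\,dr
\]
both converge to $-\cE^T$. (Set them equal to $-\cE^T$ when $\tn$ is not in the interior of the ball.) At an interior minimum of $\|G_n\|^2$ we have $A_n^TG_n(\tn)=0$. Substituting $G_n(\tn)=G_n(\ts)+B_n(\tn-\ts)$ gives, for all large $n$,
\[
|\Lambda_n|^{1/2}A_n^TB_n(\tn-\ts)=-A_n^T\,|\Lambda_n|^{-1/2}C_{\Lambda_n}(\Phi;\ts).
\]
By \eqref{clt} and Slutsky's lemma, the right side converges in distribution to $\mathcal N(0,\cE\Sigma\cE^T)$. This proves (i) with $H_n=A_n^TB_n$. If $\cE$ has rank $p$, then $H_n$ is eventually invertible and $\cE\cE^TH_n^{-1}$ tends to the identity. Multiplying by this matrix yields (ii). \qed

\begin{thebibliography}{99}

\bibitem{Bil} J.-M. Billiot. Asymptotic properties of Takacs-Fiksel estimation method for Gibbs point processes. \emph{Statistics}, 30:69--89, 1997.

\bibitem{Bol} E. Bolthausen. On the central limit theorem for stationary mixing random fields. \emph{Ann. Probab.}, 10:1047--1050, 1982.

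\bibitem{CDDL} J.-F. Coeurjolly, D. Dereudre, R. Drouilhet and F. Lavancier. Takacs-Fiksel method for stationary marked Gibbs point processes. \emph{Scand. J. Statist.}, 39:416--443, 2012. Statements and numbering refer to arXiv:1007.3351.

\bibitem{CL13} J.-F. Coeurjolly and F. Lavancier. Residuals and goodness-of-fit tests for stationary marked Gibbs point processes. \emph{J. R. Stat. Soc. Ser. B}, 75:247--276, 2013. arXiv:1002.0857.

\bibitem{CL17} J.-F. Coeurjolly and F. Lavancier. Parametric estimation of pairwise Gibbs point processes with infinite range interaction. \emph{Bernoulli}, 23:1299--1334, 2017. arXiv:1412.2557.

\bibitem{CJ} F. Comets and M. Jan\v{z}ura. A central limit theorem for conditionally centred random fields with an application to Markov fields. \emph{J. Appl. Probab.}, 35:608--621, 1998.

\bibitem{Ded} J. Dedecker. A central limit theorem for stationary random fields. \emph{Probab. Theory Related Fields}, 110:397--426, 1998.

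\bibitem{Fik} T. Fiksel. Estimation of parametrized pair potentials of marked and non-marked Gibbsian point processes. \emph{Elektron. Informationsverarb. Kybernet.}, 20:270--278, 1984.

\bibitem{Geo76} H.-O. Georgii. Canonical and grand canonical Gibbs states for continuum systems. \emph{Comm. Math. Phys.}, 48:31--51, 1976.

\bibitem{Geo88} H.-O. Georgii. \emph{Gibbs Measures and Phase Transitions}. de Gruyter, 1988.

\bibitem{Guy} X. Guyon. \emph{Random Fields on a Network}. Springer, 1995.

\bibitem{GK} X. Guyon and H. R. K\"unsch. Asymptotic comparison of estimators in the Ising model. In \emph{Lecture Notes in Statistics} 74, pages 177--198. Springer, 1992.

\bibitem{Han} L. P. Hansen. Large sample properties of generalized method of moments estimators. \emph{Econometrica}, 50:1029--1054, 1982.

\bibitem{Hei} L. Heinrich. Mixing properties of Gibbsian point processes and asymptotic normality of Takacs-Fiksel estimates. Preprint, 1992.

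\bibitem{Jen} R. I. Jennrich. Asymptotic properties of non-linear least squares estimators. \emph{Ann. Math. Statist.}, 40:633--643, 1969.

\bibitem{JK} J. L. Jensen and H. R. K\"unsch. On asymptotic normality of pseudo likelihood estimates for pairwise interaction processes. \emph{Ann. Inst. Statist. Math.}, 46:475--486, 1994.

\bibitem{Kal} O. Kallenberg. \emph{Foundations of Modern Probability}, second edition. Springer, 2002.

\bibitem{NZb} X. X. Nguyen and H. Zessin. Ergodic theorems for spatial processes. \emph{Z. Wahrsch. Verw. Gebiete}, 48:133--158, 1979.

\bibitem{NZa} X. X. Nguyen and H. Zessin. Integral and differential characterizations of the Gibbs process. \emph{Math. Nachr.}, 88:105--115, 1979.

\bibitem{Pre} C. Preston. \emph{Random Fields}. Lecture Notes in Mathematics 534. Springer, 1976.

\bibitem{Ste} C. Stein. A bound for the error in the normal approximation to the distribution of a sum of dependent random variables. In \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, volume II, pages 583--602, 1972.

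\bibitem{Tak} R. Takacs. Estimator for the pair-potential of a Gibbsian point process. \emph{Statistics}, 17:429--433, 1986.

\bibitem{Tik} A. N. Tikhomirov. On the convergence rate in the central limit theorem for weakly dependent random variables. \emph{Theory Probab. Appl.}, 25:790--809, 1980.

\end{thebibliography}

\end{document}
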